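\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=2.5cm]{geometry}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sV}{\mathsf{V}}

\begin{document}

\title{Exact Time-like Bi-local Map to Fronsdal Fields\\ in Global and Poincar\'e AdS$_{d+1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct the equal-time map from the bi-local field of the free $O(N)$ model to Higher Spin fields in global and Poincar\'e AdS$_{d+1}$, for every $d\geq3$. The bulk variables are gauge invariant master fields, which we extract from Fronsdal fields of arbitrary spin. The map is given in closed form and is canonical to all orders in $1/N$. At quadratic order it intertwines the quantum $SO(2,d)$ generators exactly. For $d=3$ it shows that the candidate time-like generators of de Mello Koch, Jevicki, Rodrigues and Yoon are those of Fronsdal's theory.
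\end{abstract}

\section{Introduction}

The duality between vector models and Higher Spin Gravity \cite{KP,SS,Vas} is a case of AdS/CFT in which one can try to build the bulk fields explicitly. In the collective approach \cite{JS,DJ} they arise by a change of variables from a bi-local singlet field, and $1/N$ becomes their coupling constant.

This change of variables is best understood in light-cone quantization, where the gauge-fixed bulk theory is known \cite{Met99}. It was found for AdS$_4$ in \cite{KJJR} and developed, also in general dimension, in \cite{JJY,MP,KKV,KGKR}. Covariant and off-shell maps were given in \cite{Gauge,KJSY,ACU}. For ordinary time, de Mello Koch, Jevicki, Rodrigues and Yoon \cite{KJRY} constructed a canonical map to the Poincar\'e patch of AdS$_4$, which was applied to the critical model in \cite{JMR}. On the sphere, the single-particle states were listed as conformal descendants in \cite{HL}. Semiclassical maps to AdS$_3$, including its global form, have appeared recently \cite{GJLMY,GJLMY2}.

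The time-like construction of \cite{KJRY} is restricted to a flat three-dimensional boundary, and it matches the generators semiclassically. It also leaves its bulk interpretation open. Its AdS generators were obtained from the CFT, and were offered only as a candidate because no time-like reduction of the Fronsdal field was available for comparison. Hamiltonian actions with constraints are known for all spins \cite{Met11}, and unconstrained master fields are known for spins up to two \cite{KI,IW}.

In this paper we carry out the reduction for all spins and give the bi-local map to the reduced fields, in every $d\geq3$ and in both the Poincar\'e and the global frame. The construction rests on one relation: a simple bulk operator that lowers the spin corresponds to the \emph{relative energy} of the two bi-local constituents. The same relation produces the bulk master fields and the kernel of the map. On the sphere the kernel consists of Hahn polynomials, which give the Clebsch--Gordan coefficients of the Flato--Fronsdal decomposition in the energy basis. The results are stated as I--III in section \ref{sec:frames}.

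\section{Basics}\label{sec:basics}

Let $\Sigma$ be $\mathbb{R}^{d-1}$ ($\kappa=0$) or the unit sphere $S^{d-1}$ ($\kappa=1$), with $d\geq3$. Throughout we write
\begin{equation}
\nu_m\equiv m+\frac{d-4}{2}.
\end{equation}
A conformal scalar on $\mathbb{R}\times\Sigma$ has frequency $\omega=(-\nabla^2+\kappa\nu_1^2)^{1/2}$. The equal-time field $\Psi=\frac1N\varphi^i(x_1)\varphi^i(x_2)$ and its conjugate $\Pi$ have the collective Hamiltonian \cite{JS,KJRY}
\begin{equation}\label{Hcol}
H_{\rm col}=\frac2N\Tr(\Pi\Psi\Pi)+\frac N8\Tr\Psi^{-1}+\frac N2\Tr(\omega^2\Psi)+\Delta V ,
\end{equation}
where $\Delta V$ contains counterterms. Put $\Psi=(2\omega)^{-1}+\Psi'/\sqrt N$ and $\Pi=\sqrt N\,\Pi'$, and define
\begin{equation}
\chi=\Big(\frac1{\omega_1}+\frac1{\omega_2}\Big)^{-1/2}\Psi',\qquad
\eta=\Big(\frac1{\omega_1}+\frac1{\omega_2}\Big)^{1/2}\Pi',\qquad E=\omega_1+\omega_2 .
\end{equation}
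These are canonically conjugate symmetric functions on $\Sigma\times\Sigma$, to all orders in $1/N$. Up to a constant,
\begin{equation}
H_{\rm col}=H_2+\frac{1}{\sqrt N}H_3+\cdots,\qquad H_2=\frac12\int(\eta^2+\chi E^2\chi).
\end{equation}
We introduce oscillators by $\chi=(2E)^{-1/2}(a+a^\dagger)$ and $\eta=-i(E/2)^{1/2}(a-a^\dagger)$. A state with one quantum is a symmetric function $\psi\in L^2(\Sigma\times\Sigma)$. The quadratic parts of the conformal generators act on it as on a two-particle state of $\varphi$, that is, as on $\sR\otimes\sR$, where $\sR$ is the scalar singleton. In intermediate steps we also allow antisymmetric $\psi$.

In the bulk the metric is
\begin{equation}
ds^2=\frac{-dt^2+dz^2+C^2d\Sigma^2}{S^2},\qquad r\equiv\frac CS ,
\end{equation}
with $(S,C)=(z,1)$ for $\kappa=0$, and $(S,C)=(\sin z,\cos z)$, $0<z\leq\pi/2$, for $\kappa=1$. We embed AdS as $X^2=-1$ in $\mathbb{R}^{2,d}$ and write a spin-$s$ field as $h=(s!)^{-1/2}h_{A_1\cdots A_s}(X)U^{A_1}\cdots U^{A_s}$. In transverse traceless gauge, Fronsdal's equations and their residual gauge symmetry are
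\begin{equation}\label{fronsdal}
\begin{gathered}
\partial_X^2h=\partial_X\!\cdot\!\partial_U h=\partial_U^2h=X\!\cdot\!\partial_Uh=0,\qquad X\!\cdot\!\partial_Xh=(s-2)h,\\
\delta h=U\!\cdot\!\partial_X\Lambda .
\end{gathered}
\end{equation}
Here $\Lambda$ has degree $s-1$ in both $X$ and $U$, and obeys the first four equations. A solution is normalizable if $(-X^2)^{-\nu_s}h$ is smooth up to the cone $X^2=0$. The restriction of this function to the cone is its boundary value. The symplectic form of the canonically normalized action gives the product
\begin{equation}\label{KG}
(h,h')=i\int dz\,d\Sigma\;r^{d-1}\big(\bar h\cdot\nabla_th'-\nabla_t\bar h\cdot h'\big),
\end{equation}
where the dot contracts all tensor indices.

We use the following known results. Let $\sV_s$ be the irreducible unitary representation of $SO(2,d)$ with lowest energy $s+d-2$ and spin $s$.
\begin{enumerate}[(a)]
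\item One has $\sR\otimes\sR=\bigoplus_{s\geq0}\sV_s$, and the symmetric part consists of the even spins \cite{FF,Vas04}. The component $\sV_s$ is detected by the primary current \cite{Mik}, which in flat space is
\begin{equation}\label{current}
J_s[\psi]=\int\frac{d\vec p_1d\vec p_2}{\sqrt{\omega_1\omega_2}}\;e^{ip\cdot x}\,(v\cdot p)^s\,P_s^{(\nu_0,\nu_0)}\Big(\frac{v\cdot q}{v\cdot p}\Big)\,\widetilde\psi(\vec p_1,\vec p_2).
\end{equation}
Here $p=p_1+p_2$, $q=p_1-p_2$, and $v$ is a null polarization.
\item The normalizable positive-frequency solutions of (\ref{fronsdal}), taken modulo gauge transformations and with the product (\ref{KG}), form $\sV_s$. The boundary value transforms as a spin-$s$ current of dimension $s+d-2$ \cite{Fr79,Met95,Mik,BG}.
\item In the Poincar\'e patch the same solutions can be represented in the gauge $h_{z\cdots}=0$. Their frame components are then superpositions of $z^{d/2}J_{\nu_s}(Mz)e^{ip\cdot x}$, $M^2=-p^2$, times traceless tensors transverse to $p^\mu$ \cite{Mik,SX}.
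\end{enumerate}

\section{Time-like Frames}\label{sec:frames}

For each spin $s$ the bulk variables will be fields $\Phi_{s\ell}(t,z,x)$ with $\ell=0,\dots,s$. For $d=3$ only $\ell\leq1$ occurs. The field $\Phi_{s\ell}$ is a symmetric, transverse and traceless (TT) tensor of rank $\ell$ on $\Sigma$. On the sphere, TT harmonics form the $O(d)$ representations $[j,\ell]$ with rows of lengths $j\geq\ell$ \cite{RO}, and $\Phi_{s\ell}$ contains only those with $j\geq s$. Define
\begin{equation}\label{A}
\mathcal{A}_\ell=-\partial_z^2+\frac{\nu_\ell^2-\frac14}{S^2}+\frac{\mu^2-\frac\kappa4}{C^2},\qquad
\mu^2=-\nabla_\Sigma^2+\kappa(\ell+\nu_1^2).
\end{equation}
Thus $\mu=|\vec p\,|$ in flat space and $\mu=j+\nu_1$ on the sphere. The boundary conditions are fixed by the following complete sets of eigenfunctions, with eigenvalue $E^2$:
\begin{align}
\kappa=0:&\quad \sqrt{Mz}\,J_{\nu_\ell}(Mz), && E^2=\vec p^{\,2}+M^2,\\
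\kappa=1:&\quad \mathcal{R}_{nj\ell}\propto S^{\nu_\ell+\frac12}C^{\mu+\frac12}P_n^{(\nu_\ell,\mu)}(\cos2z), && E=2n+j+\ell+d-2 .\label{radial}
\end{align}
We take $\mathcal{R}_{nj\ell}$ to have unit norm in $L^2(dz)$ and to be positive near $z=0$.

To a Killing vector $\xi=\epsilon^{AB}X_A\,\partial/\partial X^B$ we associate the operator
\begin{equation}
\cD_\xi=\epsilon^{AB}\frac{\partial}{\partial X^A}\frac{\partial}{\partial U^B},\qquad \cD\equiv\cD_{\partial_t}.
\end{equation}
It is a spin-lowering operator in the sense of \cite{PR}, and belongs to the class of weight-shifting operators \cite{KKS,CH}. The master fields of a Fronsdal field $h$ of spin $s$ are
\begin{equation}\label{master}
\Phi_{s\ell}=\frac{r^{(d-1)/2}}{\mathcal{N}_{s\ell}}\,\big[\cD^{\,s-\ell}h\big]^{TT},\qquad
\mathcal{N}_{s\ell}^2=\prod_{m=\ell+1}^{s}\frac{\nu_m^2-\nu_\ell^2}{2\nu_m-1}\,(\mu^2-\kappa\nu_m^2).
\end{equation}
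The bracket means that we take the frame components along $\Sigma$ and project on their TT part. For $m=\ell+1$ the ratio $(\nu_m^2-\nu_\ell^2)/(2\nu_m-1)$ is read as $1$, also when it is $0/0$. The definition is local in $t$ and $z$.

We now give the kernel, first in flat space. Parametrize the relative momentum by
\begin{equation}\label{angles}
\omega_1-\omega_2=|\vec p\,|\cos\theta,\qquad
\vec p_1-\vec p_2=E\cos\theta\,\hat p+M\sin\theta\,\hat e ,
\end{equation}
where $\hat e\in S^{d-3}$ is orthogonal to $\vec p$. Then $\hat n=(\cos\theta,\sin\theta\,\hat e)\in S^{d-2}$ is the direction of $q$ in the rest frame of $p$. The two-body phase space formula reads
\begin{equation}\label{jac}
d\vec p\,dM\,d\hat n=\mathcal{J}\,d\vec p_1d\vec p_2,\qquad
\mathcal{J}=\Big(\frac1{\omega_1}+\frac1{\omega_2}\Big)\Big(\frac2M\Big)^{d-3}.
\end{equation}
Let $g_k^{(\ell)}$ be the orthonormal polynomials for the weight $(1-x^2)^{\nu_\ell}$ on $[-1,1]$, with positive leading coefficient. Let $\mathsf t_\ell(\hat e)$ be the traceless part of $\hat e^{\otimes\ell}$ in the space orthogonal to $\vec p$. We scale it by a positive number so that $F\mapsto\int d\hat e\,\mathsf t_\ell F$ is isometric on harmonics of degree $\ell$. Then
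\begin{equation}\label{Kflat}
(\widetilde{\cK_{s\ell}\psi})(z,\vec p)=(-i)^\ell\!\int\! dM\,d\hat n\;\sqrt{Mz}\,J_{\nu_\ell}(Mz)\,\sin^\ell\!\theta\;g^{(\ell)}_{s-\ell}(\cos\theta)\,\mathsf t_\ell(\hat e)\,\frac{\widetilde\psi}{\sqrt{\mathcal{J}}} .
\end{equation}
Reversing $\vec p_1$ and $\vec p_2$ preserves $\theta$ and reverses $\hat e$, so this kernel is real in position space.

On the sphere, realize $[j,\ell]$ by polynomials $Y(w_1,w_2)$ of bidegree $(j,\ell)$ that are annihilated by $\partial_1^2$, $\partial_2^2$, $\partial_1\cdot\partial_2$ and $w_1\cdot\partial_2$. Each $Y$ gives a TT harmonic $\mathbb{T}_Y(x)$, namely $Y(x,u)$ with $u$ tangent to the sphere at $x$. For $m_1+m_2=L\equiv j-\ell$ it also gives
\begin{equation}\label{edef}
e_{m_1m_2}=\frac{m_1!}{L!}\,(w_2\cdot\partial_1)^{m_2}Y .
\end{equation}
Let $\mathcal{Y}^Y_{nm_1m_2}(x_1,x_2)$ be the component of $(x_1\cdot x_2)^ne_{m_1m_2}(x_1,x_2)$ with angular momenta $l_i=n+\ell+m_i$. We let $Y$ run over a real orthonormal basis, and normalize $\mathbb{T}$ and $\mathcal{Y}$ with positive factors. The kernel is
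\begin{equation}\label{Ksphere}
\cK_{s\ell}(z,x;x_1,x_2)=\sum_{n\geq0}\sum_{j\geq s}\sum_Y\mathcal{R}_{nj\ell}(z)\,\mathbb{T}_Y(x)\sum_{m_1+m_2=L}c^{\,s}_{m_1m_2}\,\mathcal{Y}^Y_{nm_1m_2}(x_1,x_2).
\end{equation}
With $k=s-\ell$ and $\nu=\nu_\ell$, the coefficients are normalized Hahn polynomials:
\begin{gather}
c^{\,s}_{m_1m_2}=(-1)^k\sqrt{\frac{(\nu+1)_{m_1}(\nu+1)_{m_2}}{m_1!\,m_2!\;\mathsf h_k}}\;
{}_3F_2\!\left(\begin{matrix}-k,\;k+2\nu+1,\;-m_1\\ \nu+1,\;-L\end{matrix};1\right),\label{hahn}\\
\mathsf h_0=\frac{(2\nu+2)_L}{L!},\qquad
\mathsf h_k=\frac{k!\,(L-k)!\,(k+2\nu+1)_{L+1}}{(2k+2\nu+1)\,L!^2}\quad(k\geq1).\nonumber
\end{gather}

In both frames the bi-local map is
\begin{equation}\label{map}
\boxed{\;\begin{aligned}
\Phi_{s\ell}&=\cK_{s\ell}\Big(\cos\tfrac{\pi\ell}2\;\chi-\sin\tfrac{\pi\ell}2\;E^{-1}\eta\Big),\\
\Pi_{s\ell}&=\cK_{s\ell}\Big(\cos\tfrac{\pi\ell}2\;\eta+\sin\tfrac{\pi\ell}2\;E\chi\Big).
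\end{aligned}\;}
\end{equation}
We will prove the following for every $d\geq3$ and for $\kappa=0,1$.
\begin{enumerate}[I.]
\item For every integer $s\geq0$ the fields (\ref{master}) are gauge invariant. Together with $\Pi_{s\ell}=\partial_t\Phi_{s\ell}$ they are a complete set of unconstrained canonical coordinates on the physical phase space of the Fronsdal field. The Hamiltonian and the non-vanishing commutators are
\begin{gather}
H^{(s)}=\frac12\sum_\ell\int dz\,d\Sigma\,\big(\Pi_{s\ell}^2+\Phi_{s\ell}\,\mathcal{A}_\ell\Phi_{s\ell}\big),\label{Hbulk}\\
[\Phi_{s\ell}(z,x),\Pi_{s'\ell'}(z',x')]=i\,\delta_{ss'}\delta_{\ell\ell'}\,\delta(z-z')\,\mathcal{P}_{s\ell}(x,x'),\label{ccr}
\end{gather}
where $\mathcal{P}_{s\ell}$ projects on the allowed TT tensors.
\item The map (\ref{map}) is an invertible canonical transformation from $(\chi,\eta)$ onto these fields, with $s=0,2,4,\dots$. The fields it defines obey (\ref{ccr}) to all orders in $1/N$, and $H_2=\sum_sH^{(s)}$.
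\item The map takes the quadratic part of every conformal generator into the corresponding isometry generator of the Fronsdal fields, as an identity of normal-ordered operators. At this order, the spin-$s$ field it produces has a positive multiple of $J_s$ as its boundary value. No other bounded linear canonical map has these two properties.
\end{enumerate}

\subsection{Linearization}\label{sec:lin}

The kernels are built from an orthonormal basis $|s,\ell\rangle$ of $\sR\otimes\sR$, in which we suppress the remaining labels. On the sphere,
\begin{equation}
|s,\ell\rangle=\sum_{m_1+m_2=L}c^{\,s}_{m_1m_2}\mathcal{Y}^Y_{nm_1m_2},\qquad \ell\leq s\leq j .
\end{equation}
In flat space, $|s,\ell\rangle$ has definite $\vec p$ and $M$, and
\begin{equation}\label{flatbasis}
\mathcal{J}^{-1/2}\widetilde\psi\;\propto\;\sin^\ell\!\theta\;g^{(\ell)}_{s-\ell}(\cos\theta)\,F_\ell(\hat e),
\end{equation}
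with $F_\ell$ a harmonic of degree $\ell$. This basis has two properties. First, $|s,\ell\rangle\in\sV_s$. Second, the relative energy $T=\omega_1-\omega_2$ changes the spin by one unit and preserves all other labels:
\begin{equation}\label{T}
\begin{gathered}
T|s,\ell\rangle=b_{s+1,\ell}\,|s+1,\ell\rangle+b_{s\ell}\,|s-1,\ell\rangle,\\
b_{s\ell}^2=\frac{\nu_s^2-\nu_\ell^2}{2\nu_s-1}\;\frac{\mu^2-\kappa\nu_s^2}{2\nu_s+1}\quad(s>\ell),\qquad b_{\ell\ell}=0,
\end{gathered}
\end{equation}
with $b_{s\ell}\geq0$.

For the sphere, completeness and both properties are proved in appendix \ref{app:hahn}. In flat space, the functions (\ref{flatbasis}) are the standard basis of spherical harmonics of degree $s$ in $\hat n$. They therefore have Poincar\'e spin $s$. Since $\sV_s$ is generated by a conserved traceless current, it contains only Poincar\'e spin $s$, and the first property follows. By (\ref{angles}), $T=|\vec p\,|\cos\theta$, so (\ref{T}) is the recurrence relation of the Gegenbauer polynomials.

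The kernel $\cK_{s\ell}$ sends the vectors $|s,\ell\rangle$ to a complete orthonormal set of eigenfunctions of $\mathcal{A}_\ell$, and annihilates all other basis vectors. On the sphere, the bi-local energy $l_1+l_2+d-2$ equals the value of $E$ in (\ref{radial}). Hence
\begin{equation}
\cK_{s\ell}\cK_{s'\ell'}^\dagger=\delta_{ss'}\delta_{\ell\ell'}\mathcal{P}_{s\ell},\qquad
\sum_{s,\ell}\cK_{s\ell}^\dagger\cK_{s\ell}=1,\qquad
\cK_{s\ell}E^2=\mathcal{A}_\ell\,\cK_{s\ell}.
\end{equation}
By (a), only even $s$ contribute on symmetric functions. Thus (\ref{map}) is a real orthogonal transformation, combined for odd $\ell$ with a quarter turn in the phase plane of each oscillator. Both operations are canonical and preserve $H_2$. Neither involves $N$ or the equations of motion, so (\ref{ccr}) follows from the commutator of $\chi$ and $\eta$ at every order. This proves II.

In terms of oscillators, (\ref{map}) is
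\begin{equation}\label{mapa}
\Phi_{s\ell}=i^\ell\,\cK_{s\ell}\,\frac{a}{\sqrt{2E}}+{\rm h.c.}
\end{equation}
It remains to show that this is the field (\ref{master}).

\subsection{Projection to Currents}\label{sec:currents}

By (a) and (b) there is a unitary intertwiner $I_s$ from $\sV_s\subset\sR\otimes\sR$ to the physical Fronsdal solutions, unique up to a phase. The boundary value of $I_s\psi$ is a constant multiple of $J_s[\psi]$, and we fix the phase by requiring this constant to be positive. The definition does not refer to a frame.

We can write $I_s$ explicitly in the Poincar\'e patch. Use the coordinates
\begin{equation}
X^2=-X^+X^-+X^\mu X_\mu,\qquad x^\mu=\frac{X^\mu}{X^+},\qquad z^2=-\frac{X^2}{(X^+)^2},\qquad v^\mu=U^\mu-x^\mu U^+ .
\end{equation}
For $\psi\in\sV_s$, the function $\mathcal{J}^{-1/2}\widetilde\psi$ is a harmonic of degree $s$ in $\hat n$. Extend it to a harmonic polynomial on the space orthogonal to $p^\mu$, and evaluate this on the projection of $v$ to that space. Rescale the result by a positive constant, so that the norm of its coefficient tensor is the $L^2(d\hat n)$ norm, and call it $Q_p(v)$. Then
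\begin{equation}\label{IP}
I_s\psi=(X^+)^{s-2}\int\frac{d\vec p\,dM}{(2\pi)^{(d-1)/2}\sqrt{2E}}\;e^{ip\cdot x}\,\sqrt M\,z^{\nu_s}J_{\nu_s}(Mz)\,Q_p(v).
\end{equation}

To verify this, note that on AdS $X^+=1/z$, and $v^\mu$ are the frame components of $U$. So (\ref{IP}) is a solution of the form (c), with radial profile $z^{(d-1)/2}\sqrt{Mz}\,J_{\nu_s}(Mz)$. Unitarity of the Hankel transform shows that its norm (\ref{KG}) is $\|\psi\|$. As $z\to0$ the Bessel function supplies a factor $M^{\nu_s}$. By (\ref{jac}), the boundary value is then a positive multiple of
\begin{equation}
\int\frac{d\vec p_1d\vec p_2}{\sqrt{\omega_1\omega_2}}\;e^{ip\cdot x}\,M^s\mathcal{Z}_s(\hat n,v)\,\widetilde\psi ,
\end{equation}
where $\mathcal{Z}_s$ is the zonal harmonic that reproduces degree $s$. For null $v$, the projection of $v$ has length $|v\cdot p|/M$, and $\hat n\cdot v=v\cdot q/M$. Therefore $M^s\mathcal{Z}_s$ is a positive multiple of the polynomial in (\ref{current}). Since $\sV_s$ is irreducible, a physical solution is determined by its boundary value, and (\ref{IP}) follows.

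\subsection{Reduction}\label{sec:reduction}

The operator $\cD_\xi$ has constant coefficients, and the antisymmetry of $\epsilon^{AB}$ gives
\begin{equation}
[X\!\cdot\!\partial_U,\cD_\xi]=[U\!\cdot\!\partial_X,\cD_\xi]=0 .
\end{equation}
It lowers the degrees in $X$ and $U$ by one, and lowers the power of $X^2$ at the boundary by at most one. So it takes normalizable spin-$s$ solutions of (\ref{fronsdal}) to normalizable spin-$(s-1)$ solutions, and pure gauge solutions to pure gauge solutions. A gauge transformation of a spin-$\ell$ field changes its components along $\Sigma$ by a symmetrized gradient and a pure trace. Both are orthogonal to TT tensors, so (\ref{master}) is gauge invariant.

On $\sR\otimes\sR$ define the relative generator $T_\xi=i(\xi^{(1)}-\xi^{(2)})$, so that $T_{\partial_t}=T$. Let $T_\xi^-$ be its block from $\sV_s$ to $\sV_{s-1}$. The central relation is
\begin{equation}\label{key}
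\cD_\xi\,I_s=\sqrt{2\nu_s+1}\;I_{s-1}\,T^-_\xi\qquad\text{for all }\xi\in so(2,d),\quad s\geq1 .
\end{equation}

We first show that the two sides are proportional. Both define families $O_\xi:\sV_s\to\sV_{s-1}$, linear in $\xi$, with $[\zeta,O_\xi]=O_{[\zeta,\xi]}$ for every generator $\zeta$. Grade the complexified algebra by global energy, with lowering operators $K_i$. On the lowest energy states, $O_{K_i}$ is a rotation covariant map $[1]\otimes[s]\to[s-1]$, and such a map is unique up to scale. Suppose that it vanishes, and let $\psi$ be a lowest energy state of $\sV_s$. For $\xi$ of grade zero,
\begin{equation}
K_iO_\xi\psi=O_{[K_i,\xi]}\psi=0 .
\end{equation}
The vector $O_\xi\psi$ lies above the lowest level of the irreducible representation $\sV_{s-1}$, so it is zero. The same argument now applies to $\xi$ of grade one. By covariance, $O_\xi$ then vanishes on all descendants. Thus the families $O_\xi$ form a space of dimension at most one.

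The constant can be found from any one generator. For Poincar\'e time,
\begin{equation}
\partial_t=X^+\partial_{X^0}+2X_0\,\partial_{X^-},\qquad
\cD=-2\,\partial_{X^-}\partial_{U^0}+2\,\partial_{X^0}\partial_{U^-}.
\end{equation}
The solution (\ref{IP}) does not depend on $U^-$, so on it $\cD=-(X^+z)^{-1}\partial_z\,\partial/\partial v^0$. We have
\begin{equation}
\frac1z\partial_z\big(z^{\nu_s}J_{\nu_s}(Mz)\big)=Mz^{\nu_s-1}J_{\nu_s-1}(Mz),\qquad
\frac{\partial Q_p}{\partial v^0}=-\frac{|\vec p\,|}{M}\,\partial_\parallel Q_p ,
\end{equation}
where $\partial_\parallel$ is the derivative along the axis $\theta=0$ of the rest frame. So $\cD$ replaces $Q_p$ by $|\vec p\,|\,\partial_\parallel Q_p$.

On the bi-local side $T=|\vec p\,|\,\hat n_\parallel$. For a harmonic polynomial $Q$ of degree $s$ in $d-1$ variables, the degree $s-1$ part of $\hat n_\parallel Q$ on the unit sphere is $\partial_\parallel Q/(2s+d-3)$. The squared tensor norm of $Q$ is $(d-1)(d+1)\cdots(2s+d-3)$ times its mean square on the sphere. After the rescaling that defines $Q_p$, the operator $T^-$ therefore acts as $|\vec p\,|\,\partial_\parallel/\sqrt{2s+d-3}$. Since $2s+d-3=2\nu_s+1$, this proves (\ref{key}). Appendix \ref{app:check} obtains the modulus of the constant independently, in global coordinates.

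Now take $\xi=\partial_t$ in either frame. Iterating (\ref{key}) and using (\ref{T}) gives
\begin{equation}\label{chain}
\cD^{\,s-\ell}I_s|s,\ell\rangle=\prod_{m=\ell+1}^s\sqrt{2\nu_m+1}\;b_{m\ell}\;I_\ell|\ell,\ell\rangle=\mathcal{N}_{s\ell}\,I_\ell|\ell,\ell\rangle .
\end{equation}
The states $|s,\ell'\rangle$ with $\ell'\neq\ell$ do not contribute to the TT part of rank $\ell$. They carry a different representation of $O(d)$ on the sphere, and of the group $O(d-2)$ that fixes $\vec p$ in flat space.

The problem is thus reduced to the states with $s=\ell$. For these the Fronsdal field is itself a TT tensor on $\Sigma$:
\begin{equation}\label{top}
r^{(d-1)/2}\,I_\ell|\ell,\ell\rangle=\frac{e^{-iEt}}{\sqrt{2E}}\;i^\ell\,\cK_{\ell\ell}|\ell,\ell\rangle .
\end{equation}
In flat space this follows by comparing (\ref{IP}) with (\ref{Kflat}), because $Q_p$ then depends only on the spatial components of $v$ orthogonal to $\vec p$. For the sphere it is proved in appendix \ref{app:tensor}. Since $\cK_{s\ell}|s,\ell\rangle=\cK_{\ell\ell}|\ell,\ell\rangle$, equations (\ref{chain}) and (\ref{top}) give
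\begin{equation}\label{final}
\Phi_{s\ell}[I_s\psi]=i^\ell\,\cK_{s\ell}\,\frac{e^{-iEt}}{\sqrt{2E}}\,\psi\qquad\text{for all }\psi\in\sV_s .
\end{equation}

The right side is a unitary map of $\sV_s$ onto the positive-frequency solutions of $(\partial_t^2+\mathcal{A}_\ell)\Phi_{s\ell}=0$, with their Klein--Gordon product. The map $I_s$ is also unitary. So $h\mapsto(\Phi_{s\ell})$ is a bijection that preserves the product and commutes with time evolution. It is a real map, so adding the complex conjugate solutions proves I.

For $s\leq2$, the operators (\ref{A}) are the master operators of \cite{KI,IW} for pure AdS. For example, in the Poincar\'e patch a Maxwell field has $\Phi_{10}\propto z^{(3-d)/2}F_{tz}/|\vec p\,|$. The Bessel orders $\nu_\ell$ also agree with those of the light-cone gauge \cite{Met99}.

\subsection{Generators}

Comparison of (\ref{final}) with (\ref{mapa}) shows that the map sends the one-quantum state $\psi$ to the Fronsdal solutions $I_s\psi$. The $I_s$ intertwine all generators, and their boundary values are positive multiples of $J_s$. Second quantization gives the first two statements of III.

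Any other map with these properties differs from ours by a canonical transformation that commutes with $SO(2,d)$. It commutes in particular with time evolution, so it preserves the positive-frequency subspace and is unitary there. By Schur's lemma it is a phase on each $\sV_s$, and the condition on the boundary value sets each phase to one. This completes the proof of III. In particular, the exchange of coordinate and momentum for odd $\ell$ in (\ref{map}) cannot be avoided.

Finally, take $d=3$ and $\kappa=0$. Here $\hat e=\pm1$, and $(\theta,\hat e)$ combine into an oriented angle $\vartheta$. The two kernels (\ref{Kflat}) are proportional to
\begin{equation}
\cos(Mz)\cos s\vartheta\quad(\ell=0),\qquad \sin(Mz)\sin s\vartheta\quad(\ell=1).
\end{equation}
The variables of \cite{KJRY} are $\vec p$, a momentum $p^z=\pm M$, and the angle
\begin{equation}
\arctan\frac{2\,\vec p_2\times\vec p_1}{(\omega_2-\omega_1)\,p^z}=-\,{\rm sign}(p^z)\,\vartheta\pmod\pi ,
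\end{equation}
where we used $2\,\vec p_2\times\vec p_1=|\vec p\,|M\sin\vartheta$ and (\ref{angles}). Their Jacobian is (\ref{jac}). The two components $\mathcal{H}_s^{(\pm)}$ of their field thus have the same modes as $\Phi_{s0}$ and $\Phi_{s1}$, up to normalization.

By III, the Fronsdal generators in these variables are the bi-local differential operators, rewritten by this change of variables and conjugated by $\mathcal{J}^{1/2}$. Principal symbols transform by the associated classical canonical transformation, and it is shown in \cite{KJRY} that this transformation produces their candidate generators. The candidate is therefore the classical limit of the Fronsdal generators, and III fixes all of its ordering terms.

\section{Conclusions}

We have identified the equal-time bi-local field with the physical variables of the Fronsdal fields, in global and Poincar\'e AdS$_{d+1}$ for all $d\geq3$. The two frames are governed by the same relation (\ref{key}). They differ only in the spectrum of the relative energy, which is continuous in flat space and discrete on the sphere. The bulk result I holds for odd spins as well, and can be used independently of the duality.

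The commutators (\ref{ccr}) are exact in the $1/N$ expansion, and substituting the inverse of (\ref{map}) into (\ref{Hcol}) gives a bulk Hamiltonian to all orders. The identification with Fronsdal fields concerns its quadratic part, and we make no claim that the higher vertices are local. We have also not treated the trace relations that restrict the Hilbert space at finite $N$ \cite{KJY,AKGJY}. The global map may be useful there, since it is a finite orthogonal matrix at each energy. Relation (\ref{key}) also holds for the Killing vector of AdS-Rindler time, but we have not constructed the map in that frame.

\appendix

\section{Bi-local Basis on the Sphere}\label{app:hahn}

Write $X=(Z,\bar Z,y)$ and $U=(W,\bar W,u)$, with $X^2=-Z\bar Z+y^2$. Global AdS is $Z=e^{it}/\sin z$, $y=x\cot z$. The time translation and the energy raising and lowering generators are
\begin{equation}\label{PK}
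\partial_t=i(Z\partial_Z-\bar Z\partial_{\bar Z}),\qquad
P_i=-(\bar Z\partial_{y^i}+2y_i\partial_Z),\qquad
K_i=Z\partial_{y^i}+2y_i\partial_{\bar Z},
\end{equation}
with identical terms acting on $U$.

For a harmonic polynomial $F$ of degree $l$, the singleton state $F(P)Z^{-\nu_1}$ is the positive multiple $2^l(\nu_1)_lZ^{-\nu_1-l}F(y)$ of the usual mode on the cone. We denote it by $F(w)$. Then $\sR=\mathbb{C}[w]/(w^2)$, the generator $P_i$ is multiplication by $w_i$, and
\begin{equation}\label{Kw}
K_i=2(\nu_1+w\cdot\partial)\,\partial_i
\end{equation}
on harmonic representatives.

In this notation $\mathcal{Y}^Y_{nm_1m_2}$ is a positive multiple of $(w_1\cdot w_2)^ne_{m_1m_2}$. It is non-zero because the ring $\mathbb{C}[w_1,w_2]/(w_1^2,w_2^2)$ has no zero divisors for $d\geq3$. The $O(d)$ tensor product $[l_1]\otimes[l_2]$ contains $[j,\ell]$ exactly once when $l_1+l_2-j-\ell=2n\geq0$ is even and $j-\ell\geq|l_1-l_2|$, with $\ell\leq1$ for $d=3$. It contains nothing else. These conditions say that $l_i=n+\ell+m_i$ with $m_1+m_2=L$ and $m_i\geq0$. So the $\mathcal{Y}$ form an orthonormal basis.

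By covariance it is enough to consider highest weight vectors. Choose $\alpha,\beta\in\mathbb{C}^d$ with $\alpha^2=\alpha\cdot\beta=\bar\alpha\cdot\beta=0$. For $d\geq4$ take also $\beta^2=0$; for $d=3$ take $\beta$ real. Put
\begin{equation}
B(w_1,w_2)=(\alpha\cdot w_1)(\beta\cdot w_2)-(\alpha\cdot w_2)(\beta\cdot w_1).
\end{equation}
For $Y=(\alpha\cdot w_1)^LB^\ell$, equation (\ref{edef}) gives $e_{m_1m_2}=(\alpha\cdot w_1)^{m_1}(\alpha\cdot w_2)^{m_2}B^\ell$. With $\nu=\nu_\ell$, equation (\ref{Kw}) gives
\begin{equation}
\begin{aligned}
P\cdot K\,e_{m_1m_2}={}&2(m_1+\nu)\big[(m_1+\ell)\,e_{m_1m_2}+m_1\,e_{m_1-1,m_2+1}\big]\\
&+2(m_2+\nu)\big[(m_2+\ell)\,e_{m_1m_2}+m_2\,e_{m_1+1,m_2-1}\big].
\end{aligned}
\end{equation}
The quadratic Casimir is
\begin{equation}
\mathcal{C}=E(E-d)+j(j+d-2)+\ell(\ell+d-4)-P\cdot K .
\end{equation}
It equals $2(s-1)(s+d-2)$ on $\sV_s$, and these values are distinct for distinct $s\geq0$. Inserting $E=j+\ell+d-2$, we find that $\mathcal{C}'=\frac12\mathcal{C}-(\ell-1)(\ell+d-2)$ acts by
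\begin{equation}\label{cas}
\begin{aligned}
\mathcal{C}'e_{m_1m_2}={}&\big[2m_1m_2+(\nu+1)L\big]e_{m_1m_2}\\
&-m_1(m_1+\nu)\,e_{m_1-1,m_2+1}-m_2(m_2+\nu)\,e_{m_1+1,m_2-1}.
\end{aligned}
\end{equation}
The Casimir commutes with $P^2=2w_1\cdot w_2$, so it has the same matrix on the vectors $(w_1\cdot w_2)^ne_{m_1m_2}$, for every $n$. These vectors are mutually orthogonal and $\mathcal{C}$ is Hermitian. Hence, at fixed $n$ and $Y$,
\begin{equation}\label{norms}
\|(w_1\cdot w_2)^ne_{m_1m_2}\|^2\propto m_1!\,m_2!\,(\nu+1)_{m_1}(\nu+1)_{m_2}.
\end{equation}

On a combination with coefficients $f(m_1)/(m_1!\,m_2!)$, the operator (\ref{cas}) acts as
\begin{equation}
f\mapsto m_2(m_1+\nu+1)\big[f(m_1)-f(m_1+1)\big]+m_1(m_2+\nu+1)\big[f(m_1)-f(m_1-1)\big].
\end{equation}
This is the Hahn difference operator \cite{KLS}, familiar from the Clebsch--Gordan problem of $sl(2)$ \cite{Koo}. Its eigenfunctions are the ${}_3F_2$ polynomials in (\ref{hahn}), with eigenvalues $k(k+2\nu+1)$ for $k=0,\dots,L$. Since
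\begin{equation}
k(k+2\nu+1)+(\ell-1)(\ell+d-2)=(s-1)(s+d-2)\qquad\text{for }s=\ell+k,
\end{equation}
the $k$-th eigenvector lies in $\sV_{\ell+k}$. Normalizing it with (\ref{norms}) gives (\ref{hahn}), where $(-1)^k$ makes the leading coefficient positive.

The relative energy is $T=m_1-m_2$. In this variable the orthonormal Hahn polynomials obey a three-term recurrence with no diagonal term. The squares of its off-diagonal coefficients are \cite{KLS}
\begin{equation}
\frac{k(k+2\nu)}{(2k+2\nu)^2-1}\,(L+1-k)(L+1+k+2\nu).
\end{equation}
With $\nu_s=\nu+k$ and $\mu=L+1+\nu$, this is (\ref{T}).

\section{Tensor Modes in Global AdS}\label{app:tensor}

We prove (\ref{top}) for $\kappa=1$. For $k=0$ the Hahn polynomial is constant, so the highest weight vector $|\ell,\ell\rangle$ is a positive multiple of
\begin{equation}\label{desc}
(P^2)^n(\alpha\cdot P)^{j-\ell}B(w_1,w_2)^\ell .
\end{equation}
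The function
\begin{equation}
\tau_\ell=(-X^2)^{\nu_\ell}Z^{-2\nu_\ell-2}B(y,u)^\ell
\end{equation}
is a normalizable spin-$\ell$ solution of (\ref{fronsdal}) with positive norm. It has the same energy and highest weight as $B^\ell$. By appendix \ref{app:hahn} these quantum numbers occur only once, so $I_\ell B^\ell=\gamma_\ell\tau_\ell$ for some constant $\gamma_\ell$. The condition on the boundary value gives $\gamma_0>0$.

To find the other phases, apply (\ref{key}) with $\xi=\bar\beta\cdot K$. From (\ref{PK}),
\begin{equation}
\cD_\xi=-2\,\partial_{\bar Z}\,\bar\beta\cdot\partial_u+2\,\partial_{\bar W}\,\bar\beta\cdot\partial_y ,\qquad
(\alpha\cdot P)\,\tau_{\ell-1}=4\nu_\ell\,\frac{\alpha\cdot y}{Z}\,\tau_{\ell-1}.
\end{equation}
Using also (\ref{Kw}), we obtain
\begin{equation}
\cD_\xi\tau_\ell=-\tfrac12\ell|\beta|^2(\alpha\cdot P)\,\tau_{\ell-1},\qquad
T_\xi B^\ell=-2i\nu_\ell\,\ell|\beta|^2(\alpha\cdot P)\,B^{\ell-1}.
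\end{equation}
Therefore $\gamma_\ell=4i\nu_\ell\sqrt{2\nu_\ell+1}\,\gamma_{\ell-1}$. Since $\nu_\ell>0$ for $\ell\geq1$, the constant $\gamma_\ell$ is $i^\ell$ times a positive number.

It remains to apply the raising operators in (\ref{desc}) to $\tau_\ell$. Each factor $\alpha\cdot P$ multiplies it by a positive multiple of $\alpha\cdot y/Z$. The result has the form $G(Z,\bar Z,y^2)\,Y(y,u)$. On a field of this form, the terms of $P^2$ that act on $U$ vanish, because $y\cdot\partial_u$, $\partial_y\cdot\partial_u$ and $\partial_u^2$ annihilate $Y$. So $P^2$ acts on each Cartesian component as it does on a scalar field.

These components are the scalar modes of dimension $\Delta=\nu_\ell+d/2$, angular momentum $j$ and level $n$. Their radial profile is proportional to $r^{-(d-1)/2}\mathcal{R}_{nj\ell}$. The sign can be read off on the cone, where $\bar Z=y^2/Z$ and
\begin{equation}
P^2\,\frac{(y^2)^nY}{Z^{\Delta+j+2n}}=4(\Delta+j+n)(\nu_\ell+n+1)\,\frac{(y^2)^{n+1}Y}{Z^{\Delta+j+2n+2}} .
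\end{equation}
The coefficient is positive. Thus $I_\ell|\ell,\ell\rangle$ is a positive multiple of $i^\ell e^{-iEt}r^{-(d-1)/2}\mathcal{R}_{nj\ell}\mathbb{T}_Y$. Unitarity of $I_\ell$ and (\ref{KG}) fix this multiple to be $(2E)^{-1/2}$, which proves (\ref{top}).

\section{Normalization from Lowest Energy States}\label{app:check}

Here we check the constant in (\ref{key}) without using the Poincar\'e modes. Let $\Delta=s+d-2$ and $|\alpha|=1$. The lowest energy solution of spin $s$ is
\begin{equation}
h_s^0=(-X^2)^{\nu_s}Z^{-2\nu_s-2}\,(Z\,\alpha\cdot u-W\,\alpha\cdot y)^s .
\end{equation}
Its squared norm is a sum over Cartesian components. By a beta integral, the scalar mode $(-X^2)^{\nu_s}Z^{-\Delta-k}(\alpha\cdot y)^k$ has squared norm $2\pi^{d/2}2^{-k}k!\,\Gamma(\nu_s+1)/\Gamma(\Delta+k)$. The polarization $(\alpha\cdot u)^{s-k}W^k$ contributes $(s-k)!\,k!\,(-2)^k$. The Chu--Vandermonde sum then gives
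\begin{equation}
\|h_s^0\|^2=2\pi^{d/2}\,\frac{s!\,\Gamma(\nu_s+1)}{\Gamma(\Delta)}\sum_{k=0}^s\frac{(-s)_k}{(\Delta)_k}
=2\pi^{d/2}\,\frac{s!\,\Gamma(\nu_s+1)}{\Gamma(\Delta)}\,\frac{(\Delta-1)_s}{(\Delta)_s}.
\end{equation}
For global time, $\cD=-2i(\partial_{\bar Z}\partial_W-\partial_Z\partial_{\bar W})$. Direct differentiation and the conformal algebra give
\begin{equation}
\cD h_s^0=\frac{is}{2}\,(\alpha\cdot P)\,h^0_{s-1},\qquad
\|(\alpha\cdot P)\,h^0_{s-1}\|^2=4\nu_s\,\|h^0_{s-1}\|^2 .
\end{equation}
Hence
\begin{equation}
\frac{\|\cD h_s^0\|^2}{\|h_s^0\|^2}=(2\nu_s+1)\,\frac{s(s+d-4)}{2s+d-5},
\end{equation}
where the last ratio is read as $1$ for $s=1$. This ratio is $b_{s0}^2$ at $j=s$, in agreement with (\ref{key}).

\end{document}
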